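\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\autfn}{\Aut(F_n)}
\newcommand{\StN}{\mathrm{StN}}
\newcommand{\St}{\mathrm{St}(\Z)}
\newcommand{\xt}{\widetilde X}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ct}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\begin{document}

\centerline{\large Colored graphs and the third homology}
\centerline{\large of the nonabelian Steinberg group}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We give a short proof of the main theorem of Kiralis's paper \cite{K}. The theorem concerns a complex $X_n$ of marked colored graphs, and the action of Gersten's nonabelian Steinberg group $\StN_n$ on the universal cover $\xt_n$ of one of its components. It says that, for $n\ge7$, the sequence
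$$0\longrightarrow H_3(\StN_n)\longrightarrow H_2(\xt_n)_{\StN_n}\longrightarrow H_2(\xt_n/\StN_n)\longrightarrow 0$$
is exact, that its terms are $\Z_{24}$, $\Z_{24}\oplus\Z^n$ and $\Z^n$, and that abelianization maps it onto the sequence $0\to\Z_{24}\to K_3(\Z)\to\Z_2\to0$. This is Theorem 12.2 of \cite{K} and Theorem \ref{main} below.

Kiralis computes the middle term by simplifying planar pictures. He obtains exactness on the left from a long case analysis of 3-cycles, which shows that $H_3(\xt_n/\StN_n)=0$. We compute the two outer terms instead, and then neither step is needed. Exactness on the left is automatic because $H_3(\StN_n)$ already injects into $K_3(\Z)$.

The main step, in \S\ref{tri} and \S\ref{fam}, is a direct proof that all of the stable homology of $\autfn$ comes from the symmetric group. This statement is the harder half of a theorem of Galatius \cite{Ga}, who used spaces of embedded graphs, a cobordism category and a spectrum of graphs. (See \cite{B} for recent work on that category.) We do not use his theorem or these constructions. We show that in stable homology it does not matter where a new edge from the basepoint is attached to a graph. Such edges can therefore be used to cut open all cycles and then to drain what is left into the basepoint. The monodromy of the resulting graphs is triangular, and triangular monodromy is invisible in stable homology.

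In \S\ref{H3} we deduce that $H_3(\StN_n)=\Z_{24}$. In \S\ref{H2} we compute $H_2(\xt_n/\StN_n)$, viewing Kiralis's isomorphism $\Theta$ as a list of Euler classes. In \S\ref{last} a cup product detects the exotic elements of $K_3(\Z)$.

Several ideas are borrowed. The argument of \S\ref{tri} is a nonabelian relative of the proofs that McLain groups \cite{HM} and Volodin's space \cite{S} are acyclic. Lemma \ref{leg} is an elementary substitute for the stable independence of the number of basepoints, due to Hatcher, Vogtmann and Wahl; see \cite{HW}. The cubes and prisms of \S\ref{H2} are taken from \cite[\S6]{K}, and the circle bundles there imitate those of Kontsevich \cite{Ko}. The invariant in \S\ref{last} is Igusa's Grassmann invariant \cite{I}, written in terms of the Johnson homomorphism.

Only definitions are assumed from \cite{K}. The outside results we use, among them homological stability, are stated in \S\ref{prelim}. We do not reprove the two intermediate results of \cite{K} that go beyond its main theorem, namely the vanishing of $H_3(\xt_n/\StN_n)$ and the computation of the middle term for $n=5,6$.

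\section{Preliminaries}\label{prelim}

Graphs are finite and connected and have a base vertex $*$. A \emph{petal} is a loop edge at $*$. A graph is \emph{reduced} if its other vertices have valence at least three. A \emph{collapse} contracts each component of a forest to a point and then applies an isomorphism. We write $\Aut_\infty$ and $\Sigma_\infty$ for the unions of the groups $\autfn$ and $\Sigma_n$.

\subsection{The group $\StN_n$}
The \emph{letters} of $F_n$ are the elements $x_i^{\pm1}$. The group $\StN_n$ has generators $E_{ab}$, for letters $a\ne b^{\pm1}$, and relations
\begin{enumerate}
\item[(R0)] $E_{ab^{-1}}=E_{ab}^{-1}$,
\item[(R1)] $[E_{ab},E_{cd}]=1$ if $a\ne c$, $a\ne d^{\pm1}$ and $c\ne b^{\pm1}$,
\item[(R2)] $E_{ab}E_{bc}E_{ab}^{-1}=E_{ac}E_{bc}$ if $a\ne c^{\pm1}$,
\item[(R3)] $CE_{a^{-1}b}C^{-1}=E_{ab}^{-1}$, where $C=E_{ba}E_{b^{-1}a}$.
\end{enumerate}
Given (R0) and (R1), the last two are rearrangements of the relations listed in \cite{K}. We compose automorphisms as functions, and $E_{ab}$ acts by $a\mapsto ab^{-1}$. Inversion converts this to the left-to-right convention of \cite{K}.

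Gersten \cite{G} showed that, for $n\ge5$, the group $\StN_n$ is the universal central extension of the determinant one subgroup $\Aut_+(F_n)$, and that the kernel has order two. In particular $H_2(\StN_n)=0$. The generator of the kernel maps to the generator of $K_2(\Z)$. So the extension is pulled back from $\St\to \mathrm{SL}(\Z)$, and equally from the spin double cover of $\mathrm{SL}_n(\mathbb R)$; see \cite[\S10]{M}.

\subsection{Colored graphs}
Let $G$ be a reduced graph of rank $n$ whose edges are divided into nonempty sets $h_1,\dots,h_n$, the \emph{colors}, so that every cycle contains some $h_i$. An \emph{edge basis} is a choice of one edge $e_i$ from each $h_i$. Its complement has no cycles and so, by counting edges, is a maximal tree. The cycle $C_i$ which $e_i$ closes in this tree misses every other $e_j$, so it contains $h_i$.

\begin{lemma}\label{order}
The colors can be partially ordered so that, for every edge basis, $C_k$ uses only colors $\le k$. The cyclic order in which $C_k$ runs through $h_k$, with the relative directions of these edges, does not depend on the edge basis.
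\end{lemma}

\begin{proof}
Fix an edge basis, and write $i\to j$ if $j\ne i$ and $C_i$ meets $h_j$. Suppose that $i_1\to\dots\to i_r\to i_1$ is a shortest circuit. Replace each $e_{i_{s+1}}$ by an edge of $C_{i_s}\cap h_{i_{s+1}}$. By minimality each new edge lies on exactly two of $C_{i_1},\dots,C_{i_r}$. The mod 2 sum of these cycles is then nonzero and misses the new edge basis, which is impossible. So there is a partial order with $j<i$ whenever $i\to j$.

If a set $J$ of colors is closed downward, the $C_j$ with $j\in J$ form a basis for the first homology of the subgraph $G_J$ with these colors. Any edge basis has $|J|$ edges in $G_J$, and they leave a forest, so the cycles they close also lie in $G_J$. This gives the first claim. It also shows that $h_k$ spans a graph of rank one once the colors $<k$ are contracted. Every choice of $C_k$ maps to a closed path crossing each edge of that graph once, so the graph is a circle.
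\end{proof}

We call $G$ a \emph{colored graph} when each of these $n$ circles has been oriented. At most one edge of each color enters a given vertex and at most one leaves it, so a colored graph has no automorphisms other than the identity. A \emph{blowdown} is a collapse which leaves at least one edge of each color.

The complex $X_n$ is the realization of the poset of marked colored graphs of rank $n$ under blowdown. Distinct forests in a marked graph have distinct marked quotients \cite{CV}. So each marked colored graph contributes a cell which is a product of simplices. A point of this cell assigns lengths to the edges so that each color has total length one. The quotient
$$Y_n=X_n/\autfn$$
has one such cell for each colored graph, and just one vertex.

\subsection{The space $\xt_n$ and the map $f$}\label{deff}
The vertices of a cell correspond to the edge bases of its graph $G$, and each gives a basis of $\pi_1(G)$. By Lemma \ref{order}, the resulting bases of $H_1(G)$ differ by matrices which are unitriangular for a single partial order. The unitriangular groups lift canonically to $\St$. This defines a homomorphism $\pi_1(Y_n)\to\StN_n$, and $\xt_n$ is the associated cover. Thus $Y_n=\xt_n/\StN_n$. We check in Lemma \ref{sc} that $\xt_n$ is simply connected.

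Let $V\subset B\St$ be the union of the classifying spaces of the unitriangular groups, over all partial orders, and let $\widetilde V\subset E\St$ be its preimage. Suslin \cite{S} proved that $V$ is acyclic. The space $\widetilde V$ is simply connected, and $H_2(\widetilde V)=H_2(\widetilde V)_{\St}=H_3(\St)=K_3(\Z)$.

Choose an equivariant map $\xt_n\to E\StN_n$ which takes each cell into the span of its vertices. Abelianizing gives $\xt_n\to\widetilde V$, and this induces Kiralis's map $f\colon H_2(\xt_n)_{\StN_n}\to K_3(\Z)$. By the relative Hurewicz theorem we may rewrite it as
\begin{equation}\label{f}
f\colon H_3(B\StN_n,Y_n)\longrightarrow H_3(B\St,V)=H_3(\St).
\end{equation}

\subsection{Other results used}\label{quoted}
\begin{enumerate}
\item[(a)] The spine of marked reduced graphs of rank $n$ is contractible, and $\autfn$ acts on it with finite stabilizers and finite quotient \cite{CV,H}. So the category of reduced graphs of rank $n$ and collapses is a classifying space for $\autfn$, and the homology groups of $\autfn$ and $\StN_n$ are finitely generated.
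\item[(b)] The \emph{degree} of a graph is $\sum_{v\ne*}(|v|-2)=2n-|*|$, where $|v|$ is the valence of $v$. The graphs of degree at most $k$ span a $(k-1)$-connected subcomplex of the spine \cite{HV}.
\item[(c)] For $n>2i$, the map $H_i(\Sigma_n)\to H_i(\Sigma_{n+1})$ is an isomorphism \cite{N}. With field coefficients, so is $H_i(\autfn)\to H_i(\Aut(F_{n+1}))$ \cite[\S1.2]{He}.
\item[(d)] The group $K_3(\Z)$ is cyclic of order 48 \cite{LS}. If $\widetilde A_n$ is the spin double cover of the alternating group, then $H_3(\widetilde A_\infty)=\pi_3^S=\Z_{24}$ injects into $K_3(\Z)$ \cite{Q2}.
\item[(e)] The Grothendieck construction $\int\Phi$ of a functor $\Phi$ from a category $\cc$ to small categories is a model for its homotopy colimit \cite{T}. So a natural homology equivalence $\Phi\to\Phi'$ induces a homology equivalence $\int\Phi\to\int\Phi'$. If $\Phi$ takes all morphisms to homotopy equivalences, its values are the homotopy fibers of $\int\Phi\to\cc$ \cite{Q1}.
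\end{enumerate}

\section{Triangular groups}\label{tri}

Let $P$ be a poset and $F(P)$ the free group on $P$. Let $T(P)$ be the group of automorphisms of $F(P)$ which fix almost all generators and take each $p$ into $p\,F(P_{<p})$. If $p$ is maximal, then
$$T(P)=F(P_{<p})\rtimes T(P-p),$$
where $w\in F(P_{<p})$ acts by $p\mapsto pw$. If $D\subset P$ is closed downward, the free abelian group $\Z D$ is a $T(P)$-module. Say that $D$ \emph{ends with $\Q$} if it consists of some poset with a copy of the ordered set $\Q$ placed above all of it.

\begin{lemma}\label{vanish}
If $D\subset P$ is closed downward and ends with $\Q$, then $H_d(T(P);(\Z D)^{\otimes k})=0$ for all $d\ge0$ and $k\ge1$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $P$, $D$ and $k$ at once. A given class is supported on a finite set $J\subset P$. Choose $q$ in the copy of $\Q$ above $J\cap D$. Put $D'=D_{<q}$, which again ends with $\Q$, and put $P'=D'\cup J$ and $H=\Z D'$. The class comes from $H_d(T(P');H^{\otimes k})$. We show that it dies in $H_d(\Gamma;M)$, where
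$$\Gamma=F(D')\rtimes T(P')\subset T(P),\qquad M=(H\oplus\Z q)\otimes H^{\otimes(k-1)}\subset(\Z D)^{\otimes k},$$
and $w\in F(D')$ acts by $q\mapsto qw$.

The group $F(D')$ acts trivially on $H$. For the extension $H\to H\oplus\Z q\to\Z$, the connecting map $H_1(F(D');\Z)\to H$ is an isomorphism. It follows that $H^{\otimes k}\subset M$ maps to zero in $H_0(F(D');M)$, and that $H_1(F(D');M)=H^{\otimes(k+1)}$. Since $F(D')$ is free there is an exact sequence
$$H_{d-1}(T(P');H^{\otimes(k+1)})\to H_d(\Gamma;M)\to H_d\bigl(T(P');H_0(F(D');M)\bigr).$$
The first group vanishes by induction, and our class maps to zero in the last.
\end{proof}

\begin{lemma}\label{acyclic}
If $P_{<p}$ ends with $\Q$ for every $p\in P$, then $T(P)$ is acyclic.
\end{lemma}

\begin{proof}
Take a homology class which comes from $T(J)$, with $J$ finite, and let $p$ be maximal in $J$. Put $P'=P_{<p}\cup(J-p)$. Then $T(J)$ lies in the subgroup $F(P_{<p})\rtimes T(P')$. By Lemma \ref{vanish} with $k=1$, the retraction of this subgroup onto $T(P')$ is a homology equivalence. It takes $T(J)$ to $T(J-p)$, so the class comes from $T(J-p)$. Continue until $J$ is empty.
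\end{proof}

Let $N\subset B\Aut_\infty$ be the union of the simplicial sets $BT(\mathbb N,\sigma)$ over all partial orders $\sigma$ of the set $\mathbb N$ of generators.

\begin{cor}\label{N}
The space $N$ is acyclic.
\end{cor}

\begin{proof}
Any cycle lies in $\bigcup_\sigma BT(I,\sigma)$, where $I$ is a finite set and $\sigma$ runs over its partial orders. Identify $\mathbb N$ with $I\times\Q$ so that $i\in I$ corresponds to $(i,0)$. Let $T^\sigma$ be the triangular group for the lexicographic order on $(I,\sigma)\times\Q$. It contains $T(I,\sigma)$ and is acyclic by Lemma \ref{acyclic}. Since $T^\sigma\cap T^\tau=T^{\sigma\cap\tau}$, the finite union $\bigcup_\sigma BT^\sigma\subset N$ is acyclic by Mayer--Vietoris.
\end{proof}

\section{Families of graphs}\label{fam}

The four lemmas of this section prove the following statement of Galatius.

\begin{theorem}\label{onto}
With any constant coefficients, $H_*(\Sigma_\infty)\to H_*(\Aut_\infty)$ is onto.
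\end{theorem}

A \emph{family} over a small category $\cc$ is a functor from $\cc$ to graphs and collapses. Taking fundamental groups and stabilizing gives a map $H_*(\cc)\to H_*(\Aut_\infty)$, whose image we call $\im\cc$. This map is not changed by a natural transformation of families, by subdividing, or by adding a petal. Three categories of graphs and collapses carry obvious families:
\begin{itemize}
\item $\cg$, the reduced graphs;
\item $\ct$, the graphs in which every cycle passes through $*$;
\item $\cR$, the \emph{rooted} graphs. These are the directed graphs in which each vertex other than $*$ has exactly one outgoing edge and every directed cycle passes through $*$. Here collapses must preserve directions.
\end{itemize}
By \ref{quoted}(a), $\im\cg$ is all of $H_*(\Aut_\infty)$. We show that $\im\cg\subset\im\ct\subset\im\cR$, and that $\im\cR$ comes from $\Sigma_\infty$.

\subsection{Legs}
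A \emph{leg} is a new edge joining $*$ to a given point of a graph. For a finite set $U$, let $C_U(G)$ be the following category. An object is a subdivision of $G$ with a function from $U$ to its vertices which hits every new vertex. A morphism contracts some segments, never all those of an edge of $G$, and respects the functions. This is the face category of the usual subdivision of $G^U$ into products of simplices, so its nerve is $G^U$. It is functorial for collapses of $G$. Attaching a leg at each point of $U$ defines a family over it.

Legs can also be attached one after another, each landing anywhere on the graph built so far. For a finite $P\subset\Q$, let $L_P(G)$ be the resulting category when the legs are indexed by $P$ and attached in increasing order. That is, $L_\varnothing(G)$ is a point carrying the graph $G$, and if $p=\max P$ then $L_P(G)$ is the Grothendieck construction of $C_{\{p\}}$ applied to the family over $L_{P-p}(G)$. Enlarging $P$ enlarges the category, with the additional legs taken to be petals on which nothing lands. Let $L(G)$ be the union of the $L_P(G)$, and write $G^+$ for the graph at an object of $L(G)$.

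Finally, let $U$ be countably infinite and let $\Sigma_U$ be its group of finitely supported permutations. Attach a further set of legs to $G^+$, indexed by $U$ and almost all petals, and allow them to be permuted. This gives a category
$$\Phi(G)=\Bigl(\int_{L(G)}C_U(G^+)\Bigr)_{h\Sigma_U},$$
where the homotopy orbits are again a Grothendieck construction. It is functorial in $G$.

The graphs over $\Phi(G)$ have infinitely many petals, but this does no harm. Each category below is a filtered union of versions which use finite subsets of $\Q$ and $U$, and enlarging these subsets only adds petals. So the map to $H_*(\Aut_\infty)$ is still defined, and any one class can be studied at a finite stage.

\begin{lemma}[Leg Lemma]\label{leg}
Forgetting where the $U$-legs land gives a homology equivalence $\Phi(G)\to L(G)\times B\Sigma_U$.
\end{lemma}

\begin{proof}
Let $B$ be a basis of $\pi_1(G)$. Order $B\sqcup\Q$ by making the elements of $B$ incomparable and placing them below $\Q$. The space $L_P(G)$ is a tower of fibrations with graphs as fibers, so it is aspherical. At the object where all legs are petals, the graph has fundamental group $F(B\sqcup P)$. Dragging the end of the last leg $p$ around a loop $w$ multiplies $p$ on the right by $w^{\pm1}$. By induction on $|P|$, the monodromy identifies $\pi_1L_P(G)$ with $T(B\sqcup P)$. Hence $L(G)\simeq BT(B\sqcup\Q)$, and $H_1(G^+)$ is the module $\Z(B\sqcup\Q)$.

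Before we divide by $\Sigma_U$, the projection to $L(G)$ has as its fiber the weak product $(G^+)^U$. The $k$th homology of this fiber is a sum of copies of $H_1(G^+)^{\otimes k}$. By Lemma \ref{vanish} and the Serre spectral sequence, the projection is a homology equivalence. It remains one on homotopy orbits.
\end{proof}

We will also use that $\Sigma_{U-J}\to\Sigma_U$ is a homology equivalence when $J$ is finite. This follows from \ref{quoted}(c).

\subsection{Eliminating cycles away from the basepoint}

\begin{lemma}\label{cut}
$\im\cg\subset\im\ct$.
\end{lemma}

\begin{proof}
For $G\in\cg$, let $G'$ be its barycentric subdivision and $E(G)$ its set of edges. Let $\Psi(G)$ be the category of objects of $\Phi(G')$ equipped with an injection $j\colon E(G)\to U$ such that the leg $j(e)$ lands at the midpoint of $e$. Morphisms are required to respect $j$. Since $\Sigma_U$ is transitive on injections, $\Psi(G)$ is equivalent to the version of $\Phi(G')$ with $U-j(E(G))$ in place of $U$. So the Leg Lemma shows that $\Psi(G)\to\Phi(G')$ is a homology equivalence.

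Both sides are functors of $G\in\cg$, if under a collapse we restrict $j$ to the surviving edges. Hence $\int\Psi\to\int\Phi$ is a homology equivalence. The category $\int\Phi$ contains a copy of $\cg$, on which all legs are petals. Therefore $\im\cg\subset\im\int\Psi$.

Let $K_x$ be the graph, with all its legs, at an object $x$ of $\int\Psi$ lying over $G$. Given a morphism $\phi\colon x\to y$, let $K_\phi$ be obtained from $K_x$ by contracting the legs $j(e)$ for those $e\in E(G)$ which survive in $y$. These legs end at distinct midpoints, so they form a forest. The edges of $G$ which do not survive form a forest too, and attaching a leg never creates a cycle avoiding $*$. So $K_\phi\in\ct$.

If $\phi=\gamma\psi\alpha$, then every edge surviving $\phi$ survives $\psi\alpha$, and $\alpha$ induces a collapse $K_\phi\to K_\psi$. Thus the $K_\phi$ form a family over the twisted arrow category of $\int\Psi$, whose objects are the morphisms $\phi$ and whose morphisms are such factorizations. The source functor $\phi\mapsto x$ is a homotopy equivalence \cite[\S1]{Q1}, and the collapses $K_x\to K_\phi$ are natural. So $\im\int\Psi\subset\im\ct$.
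\end{proof}

\subsection{Eliminating sinks}

\begin{lemma}\label{sinks}
$\im\ct\subset\im\cR$.
\end{lemma}

\begin{proof}
Cutting a graph $G\in\ct$ open at $*$ gives a disjoint union of trees. Call the leaves which come from $*$ \emph{ends}. Under a collapse, each tree of the target is obtained from a unique tree of the source by contracting all the edges that do not belong to it. So choosing one point in each tree defines a functor $G\mapsto\prod_T C_{\{1\}}(T)$ with contractible values. Its Grothendieck construction $\ct^\bullet$ is homotopy equivalent to $\ct$.

For $x\in\ct^\bullet$, let $G_x$ be the graph subdivided at the chosen points, with each edge directed toward the chosen point of its tree. Morphisms preserve these directions. Let $J(x)$ be the set of \emph{sinks}, meaning the chosen points which are not ends. A morphism $x\to y$ takes each sink either to a sink or to $*$, and each sink of $y$ comes from exactly one sink of $x$. Thus it gives an injection $J(y)\to J(x)$.

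Let $\ce$ be the Grothendieck construction over $\ct^\bullet$ of the groupoids whose objects are the injections $J(x)\to U$ and whose morphisms are given by $\Sigma_U$. Over each $x$, the functor
$$\ce\to\ct^\bullet\times B\Sigma_U$$
is equivalent to $B\Sigma_{U-J(x)}\to B\Sigma_U$. So it is a homology equivalence.

There are two functors from $\ce$ to $\int_{\ct^\bullet}\Phi(G_x)$. In both, the $\Q$-legs are petals. In the first, the leg $u$ lands on the sink labeled $u$ if there is one, and on $*$ otherwise. In the second, every leg lands on $*$. They agree after the positions of the $U$-legs are forgotten, so by the Leg Lemma they agree on homology.

The second functor factors through the homology equivalence $\ce\to\ct^\bullet\times B\Sigma_U$, so its image in $H_*(\Aut_\infty)$ contains $\im\ct$. For the first, direct every leg from its landing point to $*$. Each sink then acquires exactly one outgoing edge, and we have a family of rooted graphs. So the image lies in $\im\cR$.
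\end{proof}

\subsection{Rooted graphs}

\begin{lemma}\label{rooted}
$\im\cR$ is contained in the image of $H_*(\Sigma_\infty)$.
\end{lemma}

\begin{proof}
Call the edges leaving $*$ in a rooted graph its \emph{inputs}. The other edges form a maximal tree. Following the arrows from an input $i$ until they return to $*$ gives an embedded loop $x_i$, and these loops are a basis of the fundamental group.

Under a collapse, the first surviving edge of $x_i$ is an input of the target, which we again call $i$. Two inputs cannot lead to the same edge, for then the collapsed forest would contain two different paths from $*$ to one vertex. So this is a bijection of inputs. The collapse takes $x_i$ to a positive word $x_ix_jx_k\cdots$. In the source graph the edges $j,k,\dots$ lie strictly downstream from the edge $i$, before the return to $*$. So the map is triangular for a partial order of the inputs.

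Now take a chain of collapses $G_0\to\dots\to G_p$. All the words are positive, so nothing cancels when the maps are composed. If $x_j$ follows the initial $x_i$ in the image of $x_i$ under one of the maps, then it does so under the composite $G_0\to G_p$. Hence all the maps of the chain are triangular for one partial order.

Let $\widetilde\cR_n$ be the category of rooted graphs of rank $n$ with numbered inputs, and of collapses which respect the numbering. We have shown that its nerve maps to $N$. This map is $\Sigma_n$-equivariant, where $\Sigma_\infty$ acts on $N$ by conjugation. The rank $n$ part of $\cR$ is the quotient of $\widetilde\cR_n$ by the free action of $\Sigma_n$. So its map to $B\Aut_\infty$ factors, up to homotopy, through $N_{h\Sigma_\infty}$. By Corollary \ref{N}, the inclusion $B\Sigma_\infty\to N_{h\Sigma_\infty}$ of the vertex of $N$ is a homology equivalence.
\end{proof}

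Lemmas \ref{cut}, \ref{sinks} and \ref{rooted} together prove Theorem \ref{onto}.

\section{Computation of $H_3(\StN_n)$}\label{H3}

\begin{theorem}\label{24}
If $n\ge7$, then $H_3(\StN_n)$ is cyclic of order 24 and injects into $K_3(\Z)$.
\end{theorem}

Throughout this section $n\ge7$, and $\widetilde A_7$ is regarded as the preimage in $\StN_n$ of $A_7\subset\Aut_+(F_n)$.

\begin{lemma}\label{rel}
For every prime $p$, $H_i(\autfn,\Sigma_7;\F_p)=0$ for $i\le3$.
\end{lemma}

\begin{proof}
By Theorem \ref{onto} and \ref{quoted}(c), the map $H_i(\Sigma_7;\F_p)\to H_i(\autfn;\F_p)$ is onto for $i\le3$. We need it to be injective for $i=1,2$. For odd $p$ the source is zero. For $p=2$, the cohomology of $\Sigma_7$ in these degrees is spanned by the classes $w_1$, $w_1^2$ and $w_2$ of the permutation representation. They extend to $\autfn$ through its action on $\mathbb R^n$.
\end{proof}

\begin{lemma}\label{odd}
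The odd part of $H_3(\StN_n)$ has order at most 3 and comes from $\widetilde A_7$.
\end{lemma}

\begin{proof}
Let $R=\Z[\frac12]$. Then
$$H_3(\StN_n;R)=H_3(\autfn;R)\oplus H_3(\autfn;R^{\det}).$$
By Lemma \ref{rel}, the first summand is a quotient of $H_3(\Sigma_7;R)=\Z_3$, and $H_3(\widetilde A_7;R)$ maps onto this last group by transfer. It remains to see that the second summand is zero.

A reduced graph of degree $k$ with no petals has $|*|\le\sum_{v\ne*}|v|\le3k$, so $n\le2k$. Thus every graph of degree at most 3 has a petal. The stabilizer of a simplex $G_0\to\dots\to G_p$ of such graphs has a normal 2-subgroup consisting of the flips of the petals of $G_0$, and $\det$ is nontrivial on it. So the stabilizer has no homology with coefficients in $R^{\det}$. Hence the equivariant homology of the degree 3 subcomplex of the spine vanishes. By \ref{quoted}(b), it maps onto $H_3(\autfn;R^{\det})$.
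\end{proof}

\begin{lemma}\label{two}
Localized at 2, the group $H_3(\StN_n)$ is cyclic of order at most 8 and comes from $\widetilde A_7$.
\end{lemma}

\begin{proof}
The map $B\StN_n\to B\autfn$ has fiber $\Z_2\times B\Z_2$, and its pullback to $B\Sigma_7$ is $B\widetilde A_7$. The mod 2 homology groups of the fiber are extensions of trivial modules. Lemma \ref{rel} and the relative Serre spectral sequence give $H_i(\StN_n,\widetilde A_7;\F_2)=0$ for $i\le3$. So $H_3(\widetilde A_7)\to H_3(\StN_n)$ is onto at 2.

The involutions of $A_7$ lift to elements of order four, so a Sylow 2-subgroup of $\widetilde A_7$ is the quaternion group of order 16. It acts freely on $S^3$. Its third homology is therefore $\Z_{16}$, and the element of order two comes from the center $\{1,z\}$. For an involution $v$, write $[v]$ for the image of the generator of $H_3(\{1,v\})$. It suffices to show that $[z]=0$ in $H_3(\StN_n)$.

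Index $x_1,\dots,x_7$ by the nonzero vectors of $\F_2^3$. A linear form on $\F_2^3$ gives the automorphism which inverts the generators on which the form is 1. These automorphisms form a group of order 8, and each nontrivial one inverts four generators. Let $A\subset\StN_n$ be the preimage of this group. A product of four distinct Clifford generators has square 1, so $A\approx\F_2^4$.

The group $H_3(A)$ has exponent two, so it embeds in $H_3(A;\F_2)$. A class in $H^3(A;\F_2)$ is a cubic form, and its value on $[v]$ is its value at $v$. A cubic form sums to zero over $\F_2^4$. Hence $\sum_{v\ne1}[v]=0$.

If $v\notin\{1,z\}$, then $v$ is conjugate to $zv$ in $\StN_n$. Indeed, invert two generators, just one of which $v$ inverts; a lift of this automorphism anticommutes with $v$. So $[v]+[zv]=2[v]=0$ in $H_3(\StN_n)$. All terms of the sum cancel except $[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{24}]
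By the last two lemmas, $H_3(\StN_n)$ is cyclic of order dividing 24. They also show that $H_3(\widetilde A_7)$, and so $H_3(\StN_n)$, maps onto $H_3(\StN_m)$ for every $m\ge n$. The image of $H_3(\StN_n)$ in $K_3(\Z)$ therefore contains that of $H_3(\widetilde A_\infty)$, which has order 24 by \ref{quoted}(d).
\end{proof}

\section{Computation of $H_2(\xt_n/\StN_n)$}\label{H2}

In this section $n\ge5$ is enough. We will define a homomorphism $\Theta$ and prove the following.

\begin{theorem}\label{theta}
The map $\Theta\colon H_2(Y_n)\to\Z^n$ is an isomorphism.
\end{theorem}

\subsection{The cells of dimension at most two}
If the edges of color $i$ form a single edge or a path, name its terminal end by the letter $x_i$ and its initial end by $x_i^{-1}$. When we describe a colored graph, the colors not mentioned have one edge each, and their ends are at $*$ unless they are placed elsewhere.

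In a 1-cell $e(A,k)$, the color $k$ forms a digon through $*$, and a nonempty set $A$ of letters is attached at its other vertex. We orient the cell so that it maps to the automorphism $\prod_{a\in A}E_{ax_k}$.

A 2-cell has vertices $*$, $u$ and $v$. Let $A$ and $B$ be the sets of ends of one-edge colors at $u$ and $v$. If a color $k$ has three edges, they form a triangle, and the cell is a \emph{triangle} with sides $e(A,k)$, $e(B,k)$ and $e(A\cup B,k)$. Otherwise two colors $j$ and $k$ have two edges each, and the cell is a \emph{square}. An edge of color $j$ and an edge of color $k$ always form a maximal tree. This leaves four types.
$$\begin{array}{c|c|c}
\text{type}&k\text{-edges}&j\text{-edges}\\\hline
P&*u,\ *u&*v,\ *v\\
S&*u,\ *u&uv,\ uv\\
F&*u,\ *u&*v,\ vu\\
\theta&uv,\ uv&*u,\ v*
\end{array}$$
We write $P(A,B)$, $S(A,B)$, $F(A,B)$ and $\theta(A,B)$ for these squares. The first three are oriented as products, using the directions of $j$ and $k$. For type $F$, let $b$ be the letter naming the end at $u$ of the path of color $j$.

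In all four types, contracting either $k$-edge gives the same side. The two sides obtained by contracting a $j$-edge are equal for $P$ and $S$. For $F$ they are $e(A\cup b,k)$ and $e(A\cup B\cup b,k)$. For $\theta$ they are $e(A\cup x_j,k)$ and $e(B\cup x_j^{-1},k)$.

\begin{lemma}\label{sc}
The map $\pi_1(Y_n)\to\StN_n$ is an isomorphism. Thus $\xt_n$ is simply connected.
\end{lemma}

\begin{proof}
The triangles show that $\pi_1(Y_n)$ is generated by the loops $e(a,k)$ with $a$ a single letter. Call such a loop $E_{ax_k}$, and call its inverse $E_{ax_k^{-1}}$. Relation (R1) comes from a square of type $P$, or from two triangles. The square $F(\varnothing,a)$ says that $E_{ab}^{\pm1}$ conjugates $E_{bx_k}$ to $E_{ax_k}E_{bx_k}$. The square $\theta(\varnothing,\varnothing)$ says that $C^{\pm1}$ conjugates $E_{a^{-1}b}$ to $E_{ab}^{\pm1}$, where now $a=x_j$ and $b=x_k$. The signs are those of (R2) and (R3), since no others give true relations in $\autfn$. The instances of (R2) and (R3) with inverted letters follow using (R0) and (R1).

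So $\StN_n$ maps onto $\pi_1(Y_n)$. The composite $\StN_n\to\pi_1(Y_n)\to\StN_n$ covers the identity of $\Aut_+(F_n)$. It is the identity because the central extension is universal.
\end{proof}

\subsection{The map $\Theta$}
At each point of $Y_n$, join the edges of color $k$, with their lengths, in the cyclic order of Lemma \ref{order}. This defines an oriented circle bundle over $Y_n$. Let $\Theta\colon H_2(Y_n)\to\Z^n$ be evaluation of the Euler classes of these $n$ bundles.

Over the 1-skeleton each bundle has a section, given by $*$ if the color is a digon and by the only vertex of the circle if it is a single edge. This section extends over a 2-cell, as the vertex of the circle nearest to $*$, with one exception. The exception is the digon of a $\theta$ square. There the section is $u$ on one side, $v$ on the opposite side, and $u=v$ on the remaining two, so it winds once around the circle. Thus the $k$th coordinate of $\Theta$ counts, with signs, the $\theta$ squares whose digon has color $k$. This is the definition of $\Theta$ in \cite{K}.

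\subsection{Eliminating triangles and squares}

\begin{lemma}\label{triangles}
A 2-cycle made of triangles is a boundary.
\end{lemma}

\begin{proof}
The cells in which only the color $k$ has more than one edge form the standard triangulation of a torus. Its coordinates are the positions of the other $2n-2$ letters on the circle of color $k$. Different tori share no 1-cells. So it is enough to show that each coordinate torus $e(a,k)\times e(a',k)$ bounds.

Choose a letter $b$ whose color differs from $k$ and from those of $a$ and $a'$. The square $F(\varnothing,a)$ and the triangle with sides $e(a,k)$, $e(b,k)$ and $e(\{a,b\},k)$ give a chain with boundary $e(a,k)$. On both cells the color $k$ is a circle through $*$, and $a'$ is at $*$. Sliding $a'$ once around this circle sweeps out a 3-chain whose boundary is the torus.
\end{proof}

Let $W$ be the group of cellular 2-chains of $Y_n$ modulo boundaries and triangles. Let $W_1$ be the group of 1-chains modulo boundaries of triangles. It is free abelian on the cells $e(a,k)$. By Lemma \ref{triangles},
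$$H_2(Y_n)=\ker(\partial\colon W\to W_1).$$

\begin{lemma}\label{squares}
The group $W$ is generated by elements $\varphi(a,k)$ with $\partial\varphi(a,k)=e(a,k)$, one for each basis element of $W_1$ and each a square of type $F$ up to sign, together with one square $\theta_k=\theta(\varnothing,\varnothing)$ for each color $k$ of the digon.
\end{lemma}

\begin{proof}
Giving one color of a square a third edge produces a prism. Its three square faces, found by contracting the three edges in turn, give a relation in $W$. We use three such relations.

First, split $v$ into two vertices along the color $j$, carrying $B_1$ and $B_2$. For $X=P$, $S$ or $F$ this gives
\begin{equation}\label{p1}
X(A,B_1\sqcup B_2)=X(A_1,B_1)+X(A_2,B_2)
\end{equation}
for certain sets $A_1$ and $A_2$, both equal to $A$ when $X=P$. Second, move a nonempty $A$ to a new vertex on a $k$-edge. For $X=S$ or $F$ this gives
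\begin{equation}\label{p2}
X(A,B)=X(\varnothing,B)\pm P(A,B).
\end{equation}
Third, in a $\theta$ square move $A$ or $B$ to a new vertex on the adjacent $j$-edge. Doing both gives
\begin{equation}\label{p3}
\theta(A,B)=\pm\theta(\varnothing,\varnothing)+(\text{squares of type }F).
\end{equation}

We also use four cubes. They have vertices $*,u,v,w$ and a third color $l$ with two edges. In each of the first three, $a$ is a single letter, and $b'$ denotes the end at $v$ of the path of color $l$.
$$\begin{array}{c|c|c|c|c}
\text{cube}&k\text{-edges}&j\text{-edges}&l\text{-edges}&\text{letters}\\\hline
1&*u,\ *u&*v,\ *v&*w,\ wv&a\text{ at }w,\ a'\text{ at }u\\
2&*u,\ *u&uv,\ uv&uw,\ wv&a\text{ at }w\\
3&*u,\ *u&*v,\ vu&*w,\ wv&a\text{ at }w\\
4&uv,\ uv&wu,\ vw&*w,\ u*&
\end{array}$$
In each row, one edge from each of the three columns always forms a maximal tree, so these are colored graphs. The two faces given by contracting a $k$-edge always cancel. In cubes 1 and 2, so do the two faces given by contracting a $j$-edge.

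By (\ref{p1}) and symmetry, $P$ is additive in both variables. Cube 1 gives $P(a',\{a,b'\})=P(a',b')$, so $P(a',a)=0$. A fifth color $l$ is available since $n\ge5$. Thus all squares of type $P$ vanish in $W$. By (\ref{p2}) and (\ref{p1}), $S(A,B)$ and $F(A,B)$ are then independent of $A$ and additive in $B$. Cube 2 now gives $S(\varnothing,\{a,b'\})=S(\varnothing,b')$. So all squares of type $S$ vanish too.

Write $F_b$ for the square $F(\varnothing,a)$ with digon of color $k$ and with the letter $b$ at $u$. Its boundary in $W_1$ is $\pm e(a,k)$. In cube 3, the two $l$-faces differ by $F_b$. Contracting $*v$ gives a square of type $P$, and contracting $vu$ gives $F_{b'}$ in $W$. So $F_b=\pm F_{b'}$ when $b$ and $b'$ have different colors. If they have the same color we pass through a letter of another color. Hence all the $F_b$ agree up to sign, and we take $\varphi(a,k)=\pm F_b$.

In cube 4, contracting $wu$ gives type $S$ and contracting $u*$ gives type $F$. Contracting $*w$ and $vw$ gives $\theta$ squares with digon of color $k$, whose other colors are $j$ and $l$ respectively. By this and (\ref{p3}), all $\theta$ squares with digon of color $k$ agree up to sign and squares of type $F$.
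\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
The $\varphi(a,k)$ map to a basis of $W_1$. So the kernel of $W\to W_1$ is generated by $n$ elements $t_k$, where $t_k$ is $\theta_k$ corrected by the $\varphi(a,k)$. Explicitly, if $j$ is the other color of $\theta_k$, then $t_k$ is represented by a signed sum of $\theta_k$, the two squares $F(\varnothing,x_j^{\pm1})$ and two triangles. The map $\Theta$ takes $t_k$ to plus or minus the $k$th basis vector of $\Z^n$.
\end{proof}

\section{The computation of $H_2(\xt_n)_{\StN_n}$}\label{last}

One more fact is needed, namely that $f$ reaches the elements of $K_3(\Z)$ which do not come from $H_3(\StN_n)$.

\begin{lemma}\label{exotic}
There is a homomorphism $\chi\colon K_3(\Z)\to\Z_2$ which vanishes on the image of $H_3(\StN_n)$, and for which $\chi(f(x))=1$ whenever $x\in H_2(\xt_n)_{\StN_n}$ maps to one of the classes $t_k$.
\end{lemma}

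\begin{proof}
Let $H$ be the abelianization of $F_\infty$, with basis $e_1,e_2,\dots$. The free two-step nilpotent group on $x_1,x_2,\dots$ has commutator subgroup $\Lambda^2H$. Its finitely supported automorphisms which act trivially on $H$ form the module $M$ of maps $H\to\Lambda^2H$ that kill almost all $e_i$. Lift $g\in\mathrm{GL}(\Z)$ to the automorphism $s(g)\colon x_i\mapsto x_1^{g_{1i}}x_2^{g_{2i}}\cdots$ of this nilpotent group. For $g,h\in\mathrm{GL}(\Z)$, and for $u\in\Aut_\infty$ with matrix $\bar u$, put
$$\alpha(g,h)=s(g)s(h)s(gh)^{-1}\in M,\qquad\tau(u)=u\,s(\bar u)^{-1}\in M.$$
Then $\alpha$ is a 2-cocycle, and its pullback to $\Aut_\infty$ is $-\delta\tau$.

Let $m\colon H\times H\to H/2H$ be coordinatewise multiplication. Since $m(x,x)\equiv x$, the form
$$\beta(g)(x,y)=g\,m(g^{-1}x,g^{-1}y)-m(x,y)$$
is alternating. So $\beta$ is a 1-cocycle with values in $\operatorname{Hom}(\Lambda^2H,H/2H)$. Using the invariant pairing $\langle b,\phi\rangle=\operatorname{tr}(b\circ\phi)\in\Z_2$, form the cup products
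$$\chi(g,h,h')=\langle\beta(g),g\cdot\alpha(h,h')\rangle,\qquad c(u,v)=\langle\beta(\bar u),\bar u\cdot\tau(v)\rangle.$$
The cochain $\chi$ is a cocycle, and so defines a homomorphism on $H_3(\St)$. Its pullback to $\StN_n$ is $\delta c$. Hence it vanishes on $H_3(\StN_n)$.

Fix a partial order, and let $H_{\le i}$ be spanned by the $e_j$ with $j\le i$. Call $\phi\in M$ \emph{filtered} if $\phi(e_i)\in\Lambda^2H_{\le i}$ for all $i$. Unitriangular matrices preserve the filtered elements. If $g$ is unitriangular and $p\ne q$, then $\beta(g)(e_p,e_q)$ comes from $H_{\le p}\cap H_{\le q}$. When $p,q\le i$, this has no $e_i$ component. Therefore
\begin{equation}\label{zero}
\langle\beta(g),\phi\rangle=0\quad\text{if $g$ is unitriangular and $\phi$ is filtered.}
\end{equation}
For unitriangular $h$, the lift $s(h)$ preserves each subgroup $\langle x_j:j\le i\rangle$. So $\alpha$ takes filtered values on unitriangular matrices, and by (\ref{zero}) the cochain $\chi$ vanishes on $V$.

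Now let $x$ be represented, as in (\ref{f}), by a chain $w$ in $B\StN_n$ whose boundary is the image of $t_k$. Then $f(x)$ is represented by the image of $w$ minus a chain in $V$. Hence $\chi(f(x))=\chi(w)=c(t_k)$.

Consider the squares of type $F$ and the triangles in $t_k$. In each of them the vertices differ by automorphisms which have unitriangular matrices and preserve the subgroups $\langle x_p:p\le i\rangle$, for an order in which $k$ is lowest and $j$ is highest. Such automorphisms have filtered $\tau$, so these cells contribute nothing to $c(t_k)$.

The square $\theta_k$ is the relation $CE=E'C$ of (R3), where $a=x_j$, $b=x_k$, $E=E_{a^{-1}b}$ and $E'=E_{ab}^{-1}$. Up to sign, we may take its image in the normalized bar complex to be
$$[C|E]-[E'|C]+[E'|E'^{-1}].$$
The first term contributes zero because $\bar C=1$, and the last because of (\ref{zero}). Let $g$ be the matrix of $E'$, so that $g(e_j)=e_j+e_k$. The middle term contributes
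$$\langle\beta(g),g\cdot\tau(C)\rangle=\langle\beta(g^{-1}),\tau(C)\rangle.$$
The automorphism $C$ conjugates $x_k$ by $x_j$. So $\tau(C)$ takes $e_k$ to $\pm e_j\wedge e_k$ and kills the other basis vectors. Also $\beta(g^{-1})(e_j,e_k)=g^{-1}m(e_j+e_k,e_k)=e_k$. The trace is 1.
\end{proof}

We can now prove Kiralis's theorem.

\begin{theorem}\label{main}
For $n\ge7$ there is a commutative diagram
$$\xymatrix@C=16pt{
0\ar[r]&\Z_{24}\ar[r]\ar[d]^{\approx}&\Z_{24}\oplus\Z^n\ar[r]\ar[d]^{\approx}&\Z^n\ar[r]\ar[d]^{\approx}_{\Theta^{-1}}&0\\
0\ar[r]&H_3(\StN_n)\ar[r]\ar[d]^{\approx}&H_2(\xt_n)_{\StN_n}\ar[r]\ar[d]^f&H_2(\xt_n/\StN_n)\ar[r]\ar[d]&0\\
0\ar[r]&\Z_{24}\ar[r]&K_3(\Z)\ar[r]^{\chi}&\Z_2\ar[r]&0
}$$
with exact rows, in which $f$ is induced by abelianization. The four marked arrows are isomorphisms, and the other two vertical arrows are onto.
\end{theorem}

\begin{proof}
By Lemma \ref{sc}, the homology sequence of the pair $(B\StN_n,Y_n)$ reads
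$$H_3(\StN_n)\to H_2(\xt_n)_{\StN_n}\to H_2(Y_n)\to H_2(\StN_n)=0.$$
By (\ref{f}), the first map followed by $f$ is the map $H_3(\StN_n)\to K_3(\Z)$. This is injective by Theorem \ref{24}. So the middle row is exact. Its outer terms are $\Z_{24}$ and $\Z^n$ by Theorems \ref{24} and \ref{theta}. It splits because $\Z^n$ is free, and a splitting gives the top row.

By Lemma \ref{exotic}, $\chi$ is onto and kills the image of $H_3(\StN_n)$. This image has order 24 and $K_3(\Z)$ has order 48, so it is the kernel of $\chi$. This gives the bottom row and the lower left isomorphism. The induced map $H_2(Y_n)\to\Z_2$ takes each $t_k$ to 1. So it is onto, and then so is $f$.
\end{proof}

\begin{thebibliography}{HW}

\bibitem[B]{B} A. Bianchi, \emph{Symmetric monoidal extensions and graph cobordisms between finite sets}, arXiv:2509.22575.

\bibitem[CV]{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

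\bibitem[Ga]{Ga} S. Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011), 705--768.

\bibitem[G]{G} S. Gersten, \emph{A presentation for the special automorphism group of a free group}, J. Pure Appl. Algebra 33 (1984), 269--279.

\bibitem[HM]{HM} P. de la Harpe and D. McDuff, \emph{Acyclic groups of automorphisms}, Comment. Math. Helv. 58 (1983), 48--71.

\bibitem[H]{H} A. Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. 70 (1995), 39--62.

\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, \emph{Cerf theory for graphs}, J. London Math. Soc. 58 (1998), 633--655.

\bibitem[HW]{HW} A. Hatcher and N. Wahl, \emph{Stabilization for the automorphisms of free groups with boundaries}, Geom. Topol. 9 (2005), 1295--1336.

\bibitem[He]{He} R. Hepworth, \emph{On the edge of the stable range}, Math. Ann. 377 (2020), 123--181; arXiv:1608.08834.

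\bibitem[I]{I} K. Igusa, \emph{Generalized Grassmann invariant -- redrawn}, arXiv:2502.19147.

\bibitem[K]{K} J. Kiralis, \emph{Complexes with free actions by the group of automorphisms of a free group}, arXiv:math/0609419.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[LS]{LS} R. Lee and R. Szczarba, \emph{The group $K_3(\Z)$ is cyclic of order forty-eight}, Ann. of Math. 104 (1976), 31--60.

\bibitem[M]{M} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem[N]{N} M. Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960), 16--42.

\bibitem[Q1]{Q1} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Q2]{Q2} D. Quillen, \emph{Letter from Quillen to Milnor on $\mathrm{Im}(\pi_iO\to\pi_i^s\to K_i\Z)$}, Lecture Notes in Math. 551, Springer, 1976, 182--188.

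\bibitem[S]{S} A. Suslin, \emph{On the equivalence of $K$-theories}, Comm. Algebra 9 (1981), 1559--1566.

\bibitem[T]{T} R. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

\end{thebibliography}

\end{document}
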